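\documentclass[12pt]{article}
\usepackage{hyperref,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lmi}{lmi}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Linear matrix inequalities and explicit hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of the smallest linear matrix inequality that describes the cone of an explicit hyperbolic polynomial.
For every fixed square $d\geq 4$, we give polynomials of degree $d$ in $n$ variables for which this size is $\Theta(n^{\sqrt d-1})$, and we determine it up to a factor of $1+o(1)$.
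We also prove that the cone of the multivariate matching polynomial of $K_n$ requires size $2^{\Omega(n)}$.
This settles the question of whether matching cones have efficient descriptions; Oliveira had obtained a superpolynomial bound assuming $\mathrm{VP}\neq\mathrm{VNP}$.
The exponential bound holds already for a family of planar graphs of bounded degree, where it is tight up to the constant in the exponent.
\end{abstract}

\section{Introduction}

The feasible region of a linear matrix inequality is, after homogenization, the cone of a hyperbolic polynomial.
Conversely, in three variables the cone of a hyperbolic polynomial of degree $d$ can be described by $d\times d$ matrices \cite{HV}.
In higher dimension a description need not exist \cite{OpenAI}, and when it does, one wants to know how large the matrices must be.
Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW} proved that

\smallskip
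\emph{$(\star)$ \ \ some hyperbolic polynomial of degree $d$ in $n$ variables has a cone that cannot be described by matrices of size less than $(n/d)^{\Omega(d)}$.}

\smallskip

Their proof is a counting argument, and it does not identify the polynomial.
For explicit cones that do have a description, two kinds of lower bound are available.
One is the degree of the boundary, as used in \cite{SPW,SS}.
The other is at most linear in the number of variables \cite{Kummer,LiShu}.
We look for explicit cones whose complexity is far above both of these parameters.

A natural candidate is the multivariate matching polynomial of a graph.
Amini \cite{Amini} described its cone by matrices indexed by the paths of the graph.
Whether an efficient description exists is the problem studied by Oliveira \cite{Oliveira}, who ruled out polynomial size under the assumption $\mathrm{VP}\neq\mathrm{VNP}$.
We prove, with no assumption, that the size must be exponential in the number of vertices.

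The degree of the matching polynomial grows with the graph, whereas $(\star)$ also has content for constant degree.
We treat that case with a second family of polynomials, whose complexity we determine asymptotically.

\subsection{Results}

A homogeneous real polynomial $h$ is \emph{hyperbolic} in direction $\ee\in\R^n$ if $h(\ee)>0$ and, for every $x\in\R^n$, the polynomial $\theta\mapsto h(x+\theta\ee)$ has only real roots.
Its \emph{cone} $\Lambda(h)$ is the set of $x$ for which none of these roots is positive.
Equivalently, all coefficients of $\theta\mapsto h(x+\theta\ee)$ are nonnegative; they are all positive exactly when $x$ is interior.
G\aa rding \cite{Garding} showed that $\Lambda(h)$ is a closed convex cone, and that $\ee$ can be replaced by any interior point without affecting hyperbolicity or the cone.

A \emph{pencil of size $N$} is a linear map $L$ from $\R^n$ to the real symmetric $N\times N$ matrices.
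It \emph{represents} the cone $\{x: L(x)\succeq 0\}$.
Let $\lmi(h)$ be the least size of a pencil representing $\Lambda(h)$.\footnote{Allowing a constant term in $L$ changes nothing, since a closed convex cone is its own recession cone. Allowing Hermitian matrices saves at most a factor of two. Auxiliary variables are not allowed.}

Our first family is indexed by integers $m\geq p\geq 2$.
The variables are a scalar $t$, a symmetric $p\times p$ matrix $X$, and a $p\times m$ matrix $Y$.
For $X\succ0$, let $\lambda_1\geq\cdots\geq\lambda_p\geq0$ be the eigenvalues of $X^{-1}YY^\top$, and put
\[
h_{p,m}(t,X,Y)=(\det X)^{p-1}\prod_{a=1}^p\Big(t-\sum_{b\neq a}\lambda_b\Big).
\]

The second family consists of the \emph{matching polynomials}.
A graph $G$ may have parallel edges but no loops.
It has a variable $x_v$ for each vertex and a variable $w_e$ for each edge, and
\[
\mu_G(x,w)=\sum_{M\text{ a matching}}(-1)^{|M|}\prod_{e\in M}w_e^2\prod_{v\text{ not covered by }M}x_v .
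\]
By the Heilmann--Lieb theorem, $\mu_G$ is hyperbolic in the direction $\ee$ given by $x_v=1$ and $w_e=0$ for all $v$ and $e$ (see \cite{HL,Amini}).
Let $G_r$ be the chain of $r$ copies of $K_4$ in which the $j$th copy has vertices $s_{j-1},s_j,a_j,b_j$.
It is planar, and it has $3r+1$ vertices, each of degree at most six.

\begin{thm}
\label{thm: lb}
\begin{enumerate}
\item For all $m\geq p\geq2$, we have $\lmi(h_{p,m})\geq\binom{m}{p-1}$.
\item There is a constant $c>0$ such that $\lmi(\mu_G)\geq 2^{cr}$ whenever $G_r$ is a minor of $G$.
In particular, $\lmi(\mu_{K_n})$ and $\lmi(\mu_{K_{n,n}})$ are $2^{\Omega(n)}$.
\end{enumerate}
\end{thm}

Both proofs examine the kernel of a pencil along the faces of the cone, a correspondence developed by Ramana and Goldman \cite{RG}.
The first is a fooling set argument: we find $\binom{m}{p-1}$ faces whose kernels must be pairwise orthogonal.
In the second, each copy of $K_4$ forces a kernel vector to carry a constant amount of information, and these amounts add up along the chain.
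Entropy is accumulated in the manner of Nayak's bound for quantum automata \cite{Nayak}.
The analysis of a single $K_4$ uses a way of handling approximate matrix relations that is familiar from nonlocal games; see \cite{SV}.

The next theorem shows how close these bounds are to the truth.

\begin{thm}
\label{thm: ub}
\begin{enumerate}
\item The function $h_{p,m}$ is a homogeneous polynomial of degree $p^2$, hyperbolic in direction $\ee=(1,I,0)$. For $X\succ0$,
\begin{equation}\label{eq: cone}
(t,X,Y)\in\Lambda(h_{p,m})\iff t\geq\lambda_1+\cdots+\lambda_{p-1}.
\end{equation}
Moreover, $\lmi(h_{p,m})\leq\binom{m}{p-1}+p\binom{m}{p-2}$.
\item We have $\lmi(\mu_{G_r})\leq 4\cdot5^r$.
\end{enumerate}
\end{thm}

The second part is an instance of Amini's construction.
The polynomial $\mu_{G_r}$ has degree $d=3r+1$ and $n=9r+1$ variables, so it is an explicit witness to $(\star)$ for these parameters.
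For fixed $p$, the two bounds on $\lmi(h_{p,m})$ differ by a factor of $1+O(1/m)$.
In terms of the degree $d=p^2$ and the number of variables $n=1+\binom{p+1}{2}+pm$, both are $\Theta(n^{\sqrt d-1})$.
This exponent is unbounded, but it falls short of the exponent $\Omega(d)$ in $(\star)$.

\section{Lower bounds}

This section proves Theorem~\ref{thm: lb}.
From Theorem~\ref{thm: ub} we use only the description \eqref{eq: cone} of the cone, which is proved independently in Section~\ref{sec: exterior}.

\subsection{Standard tools}

Let $L$ represent a cone $\Lambda$ with an interior point $\ee$.

\begin{lem}
\label{lem: kernel}
If $L(x)u=0$ and $x\pm y\in\Lambda$, then $L(y)u=0$.
\end{lem}

\begin{proof}
The two numbers $u^\top L(x\pm y)u$ are nonnegative and their sum is zero, so both vanish.
Since $L(x+y)\succeq0$, this gives $L(x+y)u=0$.
\end{proof}

In particular, every $L(y)$ annihilates the kernel of $L(\ee)$.
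Removing this kernel does not increase the size, so \emph{we always assume that $L(\ee)\succ0$}.
Then $L(x)\succ0$ if and only if $x$ is interior, and $L(x)$ is singular on the boundary of $\Lambda$.

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Frobenius norm, so that $\|AB\|_1\leq\|A\|_2\|B\|_2$.
A \emph{density matrix} is a positive semidefinite matrix of trace one.
The entropy $H(\rho)=-\tr\rho\ln\rho$ of an $N\times N$ density matrix lies between $0$ and $\ln N$.
We quote two inequalities.
The first is due to Powers and St\o rmer \cite{PS}.
The second is the quantum Pinsker inequality $D(\rho\|\bar\rho)\geq\frac12\|\rho-\bar\rho\|_1^2$ (see \cite[Chapter 5]{Watrous}), averaged over $\rho$.

\begin{lem}
\label{lem: quoted}
\begin{enumerate}
\item If $\rho,\rho'\succeq0$, then $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\leq\|\rho-\rho'\|_1$.
\item If $\rho$ is a random density matrix with mean $\bar\rho$, then
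\[H(\bar\rho)-\E H(\rho)\geq\tfrac12\,\E\|\rho-\bar\rho\|_1^2 .\]
\end{enumerate}
\end{lem}

\subsection{Fixed degree}
\label{sec: fixed}

Put $k=p-1$ and $\Lambda=\Lambda(h_{p,m})$.
For a $k$-element set $S\subseteq\{1,\ldots,m\}$, let $W_S$ be the $p\times m$ matrix whose $i$th column is $(1,i,\ldots,i^k)^\top$ if $i\in S$, and zero otherwise.
It has rank $k$.
Let $z_S\in\R^p$ be the vector of coefficients, in increasing order of degree, of
\[q_S(\theta)=\prod_{i\in S}(\theta-i).\]
For two such sets $S$ and $T$, the $i$th entry of $W_S^\top z_T$ is $q_T(i)$ if $i\in S$, and zero otherwise. Therefore
\begin{equation}\label{eq: support}
\text{the support of }W_S^\top z_T\text{ is }S\setminus T.
\end{equation}
For a symmetric $p\times p$ matrix $X$, and a vector $y\in\R^m$ that vanishes on $S$, define
\[
\phi_S(X,y)=\big(\tr(W_S^\top XW_S),\ X,\ XW_S+z_Sy^\top\big).
\]
The map $\phi_S$ is linear. We first check that it parametrizes a flat piece of the boundary.

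\begin{lem}
\label{lem: flat}
For all $(X,y)$ sufficiently close to $(I,0)$, the point $\phi_S(X,y)$ lies on the boundary of $\Lambda$.
\end{lem}

\begin{proof}
Let $Y=XW_S+z_Sy^\top$.
The nonzero eigenvalues of $X^{-1}YY^\top$ are those of $Y^\top X^{-1}Y$.
By \eqref{eq: support} we have $W_S^\top z_S=0$, and so
\[
Y^\top X^{-1}Y=W_S^\top XW_S+(z_S^\top X^{-1}z_S)\,yy^\top .
\]
The first summand is supported on $S\times S$ and is positive definite there.
The second is supported on the complementary diagonal block and is small.
Hence the $k$ largest eigenvalues add up to $\tr(W_S^\top XW_S)$, and equality holds in \eqref{eq: cone}.
\end{proof}

Any two of these pieces together span the direction of the variable $t$.

\begin{lem}
\label{lem: span}
If $S\neq T$, then $(1,0,0)$ is the sum of a vector in the image of $\phi_S$ and a vector in the image of $\phi_T$.
\end{lem}

\begin{proof}
Let $X=z_Tz_T^\top$ and $y=W_S^\top z_T$.
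By \eqref{eq: support}, the vector $y$ is nonzero and vanishes on $T$, and $XW_T=0$. Thus
\[
\phi_S(X,0)=(y^\top y,\ X,\ z_Ty^\top),\qquad \phi_T(X,y)=(0,\ X,\ z_Ty^\top).
\]
Subtract, and divide by $y^\top y$.
\end{proof}

The first part of Theorem~\ref{thm: lb} is contained in the next statement.

\begin{prop}
If $L$ represents $\Lambda$, then the matrix $A=L(1,0,0)$ has rank at least $\binom mk$.
\end{prop}

\begin{proof}
For each $S$, Lemma~\ref{lem: flat} lets us choose a nonzero vector $u_S$ in the kernel of $L(\phi_S(I,0))$.
By Lemmas~\ref{lem: kernel} and~\ref{lem: flat}, we have $L(x)u_S=0$ for every $x$ in the image of $\phi_S$.
Since the matrices are symmetric, Lemma~\ref{lem: span} gives
\[u_S^\top Au_T=0\qquad\text{for }S\neq T.\]

Suppose that $u_S^\top Au_S=0$ as well.
Then the linear function $\ell(t,X,Y)=u_S^\top L(t,X,Y)u_S$ does not depend on $t$.
It is nonnegative on $\Lambda$, and so, by \eqref{eq: cone}, on the whole open set where $X\succ0$.
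It vanishes at the point $\phi_S(I,0)$ of this set.
Hence $\ell=0$, which contradicts $L(\ee)\succ0$.

The $\binom mk\times\binom mk$ matrix $(u_S^\top Au_T)$ is therefore diagonal and nonsingular, and its rank is at most the rank of $A$.
\end{proof}

\subsection{Matching polynomials}
\label{sec: matching}

Let
\[L(x,w)=\sum_vx_vA_v+\sum_ew_eB_e\]
be a pencil of size $N$ representing $\Lambda(\mu_G)$.
For an edge $e=ab$, let $y_e$ be the point with $x_a=x_b=w_e=1$ and all other coordinates zero.
This point lies in the cone, as does the unit vector of each variable $x_v$. Hence
\[A_v\succeq0,\qquad M_e:=L(y_e)=A_a+A_b+B_e\succeq0 .\]
We write $\ip{u}{u'}_v=u^\top A_vu'$, and $|u|_v$ for the corresponding seminorm.
For a forest $F$ in $G$, viewed as a set of edges, let
\[U_F=\bigcap_{e\in F}\ker M_e .\]
To \emph{restrict} a symmetric matrix to a subspace means to restrict its bilinear form.
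The graph $G/e$ is obtained by deleting $e$ and all edges parallel to it, and identifying the ends of $e$.

We begin by showing that restriction to $\ker M_e$ contracts the edge $e$.

\begin{lem}
\label{lem: minor}
Let $e=ab$ be an edge. The restrictions of $A_a$ and $A_b$ to $\ker M_e$ are equal.
If this form is assigned to the merged vertex, and the restrictions of the $A_v$ and $B_f$ to the other vertices and the edges of $G/e$, then the resulting pencil represents $\Lambda(\mu_{G/e})$.
Moreover, $\lmi(\mu_{G'})\leq\lmi(\mu_G)$ for every minor $G'$ of $G$.
\end{lem}

\begin{proof}
Setting $w_f=0$ gives a representation for $G-f$, and setting $x_v=0$ for an isolated vertex $v$ gives one for $G-v$.
So the last assertion follows from the others, and we may assume that no edge is parallel to $e$.

Let $y$ be a point with $w_e=0$, and let $\bar y$ be the point for $G/e$ that gives the merged vertex the value $x_a+x_b$. Then, for every real $\kappa$,
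\begin{equation}\label{eq: contract}
\mu_G(y+\kappa y_e)=\mu_G(y)+\kappa\,\mu_{G/e}(\bar y).
\end{equation}
Indeed, the $\kappa^2$ terms of the matchings that cover neither $a$ nor $b$ cancel the terms of the matchings that contain $e$.
The terms linear in $\kappa$ come from the matchings that cover at most one of $a$ and $b$, and these are the matchings of $G/e$.

Let $P$ be the set of $y$ for which $L(y)$ is positive definite on $\ker M_e$.
Since $M_e\succeq0$, we have $y\in P$ if and only if $L(y)+\kappa M_e\succ0$ for all large $\kappa$.
By \eqref{eq: contract}, this says that for all large $\kappa$ the polynomial
\[
\theta\mapsto\mu_G(y+\theta\ee)+\kappa\,\mu_{G/e}(\bar y+\theta\bar\ee)
\]
has positive coefficients.
The first summand is monic, the second has degree one less, and $\bar\ee$ is interior to $\Lambda(\mu_{G/e})$.
So the condition holds when $\bar y$ is interior to $\Lambda(\mu_{G/e})$, and it implies $\bar y\in\Lambda(\mu_{G/e})$.

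As $\ee\in P$, taking closures shows that $L(y)$ is positive semidefinite on $\ker M_e$ if and only if $\bar y\in\Lambda(\mu_{G/e})$.
The two points with $x_a=-x_b=\pm1$ and all other coordinates zero have $\bar y=0$.
Hence $A_a-A_b$ restricts to zero, and the restricted pencil depends only on $\bar y$.
\end{proof}

Contracting a whole forest yields the three facts on which the rest of the argument is based.

\begin{lem}
\label{lem: forest}
Let $F$ be a forest in $G$, and let $s,t$ be vertices.
\begin{enumerate}
\item If $F$ connects $s$ and $t$, then $\ip{u}{u'}_s=\ip{u}{u'}_t$ for all $u,u'\in U_F$.
\item If $F$ is a spanning tree, then some $u\in U_F$ has $|u|_v=1$ for all $v$.
\item Suppose that $s$ and $t$ lie in different components of $F$, and that two distinct edges $e,f$ join these components.
If $u\in U_{F+e}$ and $u'\in U_{F+f}$, then
\[|\ip{u}{u'}_t|\leq|u-u'|_s\,\big(2|u|_t+|u'|_t\big).\]
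\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem: minor} to the edges of $F$ in turn.
Since each $M_e$ is positive semidefinite, the kernel of its restriction to a subspace is the intersection of that subspace with $\ker M_e$.
We obtain the first assertion, together with a representation of $\Lambda(\mu_{G/F})$ by restrictions to $U_F$.
If $F$ is a spanning tree, this cone is a half-line, so the common restriction of the $A_v$ is nonzero. This gives the second assertion.

In the third case, $e$ and $f$ are parallel edges of $G/F$.
Let $x_s,x_t$ be the variables of their ends.
The cone of $G/F$ contains every point with $x_s,x_t\geq0$, $x_sx_t\geq w_e^2+w_f^2$, and all other coordinates zero.
Therefore every $g\in U_F$ satisfies
\begin{equation}\label{eq: lorentz}
(g^\top B_eg)^2+(g^\top B_fg)^2\leq4|g|_s^2|g|_t^2 .
\end{equation}
From $M_fu'=0$ and the first assertion, we get $u'^\top B_fu'=-2|u'|_s^2=-2|u'|_t^2$.
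So \eqref{eq: lorentz} with $g=u'$ forces $u'^\top B_eu'=0$.
From $M_eu=0$, we get $u^\top B_eg=-\ip{u}{g}_s-\ip{u}{g}_t$ for all $g\in U_F$.
Now take $g=u-u'$. Using $|u|_s=|u|_t$, we find
\[
g^\top B_eg=-2|u|_s^2+2\ip{u}{u'}_s+2\ip{u}{u'}_t=2\ip{u}{u'}_t-2\ip{u}{g}_s .
\]
By \eqref{eq: lorentz} and Cauchy--Schwarz,
\[|\ip{u}{u'}_t|\leq|g|_s|g|_t+|u|_s|g|_s\leq|g|_s\big(2|u|_t+|u'|_t\big).\qedhere\]
\end{proof}

For each vertex $v$, fix an $N\times N$ matrix $R_v$ with $R_v^\top R_v=A_v$.
The next lemma says that the choice of a spanning tree of $K_4$ cannot be hidden from two of its vertices at once.
Its constant does not depend on $N$.

\begin{lem}
\label{lem: K4}
There is an absolute constant $\delta_0>0$ with the following property.
Let $s,t,a,b$ be the vertices of a copy of $K_4$ in $G$.
For each spanning tree $T$ of this copy, let $\Psi_T$ be an $N\times N$ matrix with columns in $U_T$, such that the matrices
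\[\rho_{v,T}=R_v\Psi_T\Psi_T^\top R_v^\top,\qquad v\in\{s,t,a,b\},\]
have trace one.
Then $\|\rho_{v,T}-\rho_{v,T'}\|_1\geq\delta_0$ for some $T,T'$ and some $v\in\{s,t\}$.
\end{lem}

\begin{proof}
Let $\eps^2$ be the largest of these distances, with $\eps\geq0$.
We show that $\eps$ is bounded below. All implied constants are absolute.

Put $Z_{v,T}=R_v\Psi_T$, so that $\|Z_{v,T}\|_2=1$.
If $v$ and $v'$ are connected in $T\cap T'$, then the first part of Lemma~\ref{lem: forest} gives
\begin{equation}\label{eq: transport}
Z_{v,T}^\top Z_{v,T'}=Z_{v',T}^\top Z_{v',T'},\qquad
\|Z_{v,T}-Z_{v,T'}\|_2=\|Z_{v',T}-Z_{v',T'}\|_2 .
\end{equation}
We single out five trees, one for each path from $s$ to $t$:
\begin{gather*}
T_0=\{st,sa,sb\},\qquad T_1=\{sa,at,sb\},\qquad T_2=\{sb,bt,sa\},\\
T_3=\{sa,ab,bt\},\qquad T_4=\{sb,ab,at\}.
\end{gather*}
In subscripts, $T_i$ is abbreviated to $i$.

Multiplying $\Psi_T$ on the right by an orthogonal matrix changes neither the hypotheses nor $\eps$.
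By polar decomposition, we may thus assume that $Z_{s,T}=\rho_{s,T}^{1/2}$.
By \eqref{eq: transport} with $T'=T$, we have $Z_{t,T}^\top Z_{t,T}=\rho_{s,T}$.
So there is an orthogonal matrix $Q_T$ with
\[Z_{t,T}=Q_T\,\rho_{s,T}^{1/2}=\rho_{t,T}^{1/2}\,Q_T .\]
Replacing $R_t$ by $Q_0^\top R_t$, we may also assume that $Q_0=I$.
Let $\sigma=\rho_{s,0}^{1/2}=\rho_{t,0}^{1/2}$.
The first part of Lemma~\ref{lem: quoted} gives, for all $T$ and $T'$,
\begin{equation}\label{eq: close}
\|Z_{s,T}-Z_{s,T'}\|_2\leq\eps,\quad
\|Z_{t,T}-Q_T\sigma\|_2\leq\eps,\quad
\|Z_{t,T}-\sigma Q_T\|_2\leq\eps .
\end{equation}

For fixed noncommutative polynomials $P,P'$ in the matrices $Q_i$ and $Q_i^\top$, write $P\equiv P'$ if $\|\sigma(P-P')\sigma\|_1=O(\eps)$.
Such relations can be added and transposed.
They can also be multiplied on either side by $Q=Q_i$ or $Q=Q_i^\top$.
To see this, note that $\|\sigma Q-Q\sigma\|_2\leq2\eps$ by \eqref{eq: close}, and so
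\[\|\sigma QP\sigma\|_1\leq\|Q\sigma P\sigma\|_1+2\eps\|P\sigma\|_2=\|\sigma P\sigma\|_1+O(\eps).\]
Multiplication on the right follows by transposition.
We also obtain from \eqref{eq: close} that
\begin{equation}\label{eq: gram}
\|Z_{t,i}^\top Z_{t,j}-\sigma Q_i^\top Q_j\sigma\|_1\leq2\eps .
\end{equation}

\begin{clm}
\label{clm: skew}
We have $Q_i^\top Q_j+Q_j^\top Q_i\equiv0$ for $0\leq i<j\leq3$, and also for $(i,j)=(0,4)$.
\end{clm}

\begin{proof}
Choose $F,e,f$ from the following table.
\[
\begin{array}{c|ccccccc}
(i,j)&(0,1)&(0,2)&(1,2)&(0,3)&(1,3)&(2,3)&(0,4)\\\hline
F&sa,sb&sa,sb&sa,sb&sa,ab&sa,ab&sa,bt&sb,ab\\
e&st&st&at&st&at&sb&st\\
f&at&bt&bt&bt&bt&ab&at
\end{array}
\]
In each case $T=F+e$ and $T'=F+f$ are spanning trees to which the third part of Lemma~\ref{lem: forest} applies.
Let $C=Z_{t,T}^\top Z_{t,T'}$, and let $\xi$ range over an orthonormal eigenbasis of $C+C^\top$. Then
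\begin{align*}
\|C+C^\top\|_1&=2\sum_\xi\big|\ip{\Psi_T\xi}{\Psi_{T'}\xi}_t\big|\\
&\leq2\sum_\xi|(\Psi_T-\Psi_{T'})\xi|_s\big(2|\Psi_T\xi|_t+|\Psi_{T'}\xi|_t\big)\\
&\leq6\|Z_{s,T}-Z_{s,T'}\|_2\leq6\eps .
\end{align*}
The trees $T$ and $T_i$ contain the same path from $s$ to $t$.
Hence $\|Z_{t,T}-Z_{t,i}\|_2\leq\eps$, by \eqref{eq: transport} and \eqref{eq: close}.
Likewise $\|Z_{t,T'}-Z_{t,j}\|_2\leq\eps$.
The claim now follows from \eqref{eq: gram}.
\end{proof}

\begin{clm}
\label{clm: triangle}
We have $Q_2^\top Q_3\equiv Q_4^\top Q_1$.
\end{clm}

\begin{proof}
Write $\approx$ for a difference of trace norm at most $\eps$. By \eqref{eq: transport} and \eqref{eq: close},
\[
Z_{t,2}^\top Z_{t,3}=Z_{b,2}^\top Z_{b,3}\approx Z_{b,4}^\top Z_{b,3}=Z_{a,4}^\top Z_{a,3}\approx Z_{a,4}^\top Z_{a,1}=Z_{t,4}^\top Z_{t,1}.
\]
The five steps use, in order, the edges $bt\in T_2\cap T_3$, $sb\in T_2\cap T_4$, $ab\in T_4\cap T_3$, $sa\in T_3\cap T_1$ and $at\in T_4\cap T_1$.
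Apply \eqref{eq: gram} to both ends.
\end{proof}

These relations are inconsistent.
Since $Q_0=I$, Claim~\ref{clm: skew} gives $Q_i^\top\equiv-Q_i$ for $i=1,2,3,4$, and then $Q_iQ_j\equiv-Q_jQ_i$ for distinct $i,j\in\{1,2,3\}$.
Claim~\ref{clm: triangle} gives $Q_4^\top\equiv Q_2^\top Q_3Q_1^\top\equiv Q_2Q_3Q_1$.
Transposing,
\[Q_4\equiv-Q_1Q_3Q_2\equiv Q_2Q_3Q_1\equiv Q_4^\top\equiv-Q_4 .\]
Thus $Q_4\equiv0$, and so $I=Q_4^\top Q_4\equiv0$.
This means that $1=\|\sigma^2\|_1=O(\eps)$.
\end{proof}

It remains to add up the contributions of the copies of $K_4$.

\begin{prop}
\label{prop: chain}
If a pencil of size $N$ represents $\Lambda(\mu_{G_r})$, then $\ln N\geq(\delta_0/16)^2\,r$.
\end{prop}

\begin{proof}
For $j=1,\ldots,r$ independently, let $\tau_j$ be uniformly distributed over the $16$ spanning trees of the $j$th copy of $K_4$.
The union of the $\tau_j$ is a spanning tree of $G_r$.
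For each outcome, fix a vector $u$ as in the second part of Lemma~\ref{lem: forest}.
For a vertex $v$ and a set $J\subseteq\{1,\ldots,r\}$, define the random matrices
\[
\Psi[J]=\big(\E[\,uu^\top\mid\tau_j,\ j\in J\,]\big)^{1/2},\qquad
\rho_v[J]=R_v\Psi[J]^2R_v^\top .
\]
Each $\rho_v[J]$ is a density matrix.

If $j\in J$, then the columns of $\Psi[J]$ lie in $U_{\tau_j}$.
The matrix $\Psi[J]A_v\Psi[J]$ is therefore the same for $v=s_{j-1}$ and for $v=s_j$.
It has the same eigenvalues as $\rho_v[J]$, so
\begin{equation}\label{eq: same entropy}
H(\rho_{s_{j-1}}[J])=H(\rho_{s_j}[J])\qquad\text{if }j\in J .
\end{equation}
Let $J_j=\{1,\ldots,j\}$ and $\eta_j=\E H(\rho_{s_j}[J_j])$.
Writing $v=s_{j-1}$, we have
\begin{align*}
\eta_{j-1}-\eta_j&=\E H(\rho_v[J_{j-1}])-\E H(\rho_v[J_j])\\
&\geq\tfrac12\,\E\big\|\rho_v[J_j]-\rho_v[J_{j-1}]\big\|_1^2\\
&\geq\tfrac12\,\E\big\|\rho_v[\{j\}]-\rho_v[\emptyset]\big\|_1^2 .
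\end{align*}
The first line is \eqref{eq: same entropy}.
The second is the second part of Lemma~\ref{lem: quoted}, applied with $\tau_1,\ldots,\tau_{j-1}$ fixed.
The third is Jensen's inequality with $\tau_j$ fixed: by independence, the conditional expectation of $\rho_v[J_{j-1}]$ given $\tau_j$ is $\rho_v[\emptyset]$.

Denote the last expectation by $D_j(v)$.
Since $\eta_0\leq\ln N$ and $\eta_r\geq0$, we get $\sum_jD_j(s_{j-1})\leq2\ln N$.
The same argument, starting from the other end of the chain, gives $\sum_jD_j(s_j)\leq2\ln N$.
Hence, for some $j$,
\[D_j(s_{j-1})+D_j(s_j)\leq4(\ln N)/r .\]
For $v\in\{s_{j-1},s_j\}$, each of the $16$ values of $\rho_v[\{j\}]$ is then within $8\sqrt{(\ln N)/r}$ of $\rho_v[\emptyset]$ in trace norm.
Apply Lemma~\ref{lem: K4} to the $j$th copy, with $s=s_{j-1}$, $t=s_j$, and with $\Psi_T$ the value of $\Psi[\{j\}]$ when $\tau_j=T$.
It gives $\delta_0\leq16\sqrt{(\ln N)/r}$.
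\end{proof}

\begin{cor}
The bounds in the second part of Theorem~\ref{thm: lb} are valid.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop: chain} with Lemma~\ref{lem: minor}.
The graph $K_n$ contains $G_r$ for $r=\lfloor(n-1)/3\rfloor$.
Contracting a perfect matching shows that $K_n$ is a minor of $K_{n,n}$.
\end{proof}

\section{Upper bounds}

We turn to Theorem~\ref{thm: ub}. Each family has its own construction.

\subsection{Exterior powers}
\label{sec: exterior}

Sums of $k$ eigenvalues of a matrix are the eigenvalues of its additive compound, which acts on the $k$th exterior power \cite{Fiedler}.
This is a standard way to build pencils (see \cite{SS}), and we combine it with a Schur complement.

Let $k=p-1$.
For $y\in\R^m$, let $c(y):\bigwedge^k\R^m\to\bigwedge^{k-1}\R^m$ be the adjoint of $\omega\mapsto y\wedge\omega$.
Let $Y_1,\ldots,Y_p$ be the rows of $Y$, and let $D(Y)$ be the block column with blocks $c(Y_1),\ldots,c(Y_p)$. Define
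\[
L_m(t,X,Y)=\begin{pmatrix}tI&D(Y)^\top\\D(Y)&X\otimes I\end{pmatrix}.
\]
This pencil has size $\binom mk+p\binom m{k-1}$, and $L_m(\ee)=I$.

\begin{lem}
\label{lem: schur}
Let $X\succ0$, and put $\lambda_i=0$ for $p<i\leq m$.
The Schur complement of $X\otimes I$ in $L_m(t,X,Y)$ has the eigenvalues $t-\sum_{i\in S}\lambda_i$, where $S$ ranges over the $k$-element subsets of $\{1,\ldots,m\}$.
In particular, $L_m(t,X,Y)\succeq0$ if and only if $t\geq\lambda_1+\cdots+\lambda_k$.
\end{lem}

\begin{proof}
Write $Y^\top X^{-1}Y=\sum_{i=1}^m\lambda_iv_iv_i^\top$ with $v_1,\ldots,v_m$ orthonormal.
Since $c$ is linear, the Schur complement is
\[
tI-\sum_{a,b}(X^{-1})_{ab}\,c(Y_a)^\top c(Y_b)=tI-\sum_i\lambda_i\,c(v_i)^\top c(v_i).
\]
The operator $c(v_i)^\top c(v_i)$ fixes the basis vector $\bigwedge_{j\in S}v_j$ if $i\in S$, and annihilates it otherwise.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm: ub}]
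The product $\prod_a(t-\sum_{b\neq a}\lambda_b)$ is symmetric in $\lambda_1,\ldots,\lambda_p$, and has degree $p-1$ in each of them.
It is therefore a polynomial of total degree at most $p-1$ in their elementary symmetric functions $e_1,\ldots,e_p$, with coefficients in $\mathbb{Z}[t]$.
Each $e_j\det X$ is a coefficient of $\theta\mapsto\det(X+\theta YY^\top)$.
Hence $h=h_{p,m}$ is a polynomial in $t$, $X$ and $YY^\top$, and this polynomial does not depend on $m$.
Each $\lambda_a$ is homogeneous of degree one in $(X,Y)$, so $h$ is homogeneous of degree $p(p-1)+p=p^2$.
Also $h(\ee)=1$.

Given $x=(t,X,Y)$, choose a $p\times p$ matrix $Y'$ with $Y'Y'^\top=YY^\top$, and let $x'=(t,X,Y')$.
Lemma~\ref{lem: schur} with $m=p$ gives
\begin{equation}\label{eq: det}
\det\big(L_p(x')+\theta I\big)=\det(X+\theta I)^{\binom{p-1}2}\,h(x+\theta\ee)
\end{equation}
for large $\theta$, and hence for all $\theta$.
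The left side has only real roots, so $h$ is hyperbolic.

Next, every $x\in\Lambda(h)$ has $X\succeq0$.
Indeed, $\Lambda(h)$ is convex and invariant under $Y\mapsto-Y$, so it contains $(t,X,0)$, and
\[h\big((t,X,0)+\theta\ee\big)=(t+\theta)^p\det(X+\theta I)^{p-1}.\]
For $X\succ0$, equation \eqref{eq: det} shows that $x\in\Lambda(h)$ if and only if $L_p(x')\succeq0$.
By Lemma~\ref{lem: schur}, this is equivalent to $t\geq\lambda_1+\cdots+\lambda_k$, and to $L_m(x)\succeq0$.
This proves \eqref{eq: cone}.

Finally, $\Lambda(h)$ and the cone represented by $L_m$ are closed convex cones that contain $\ee$ and lie in $\{X\succeq0\}$.
Each is thus the closure of its part with $X\succ0$.
These parts agree, so $L_m$ represents $\Lambda(h)$.
\end{proof}

\subsection{Path trees}

Let $G$ be a connected simple graph and $v$ one of its vertices.
Building on Godsil's path tree \cite{Godsil}, Amini \cite[Section 2]{Amini} showed that $\Lambda(\mu_G)$ is represented by a pencil with one row for each simple path that starts at $v$.

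In $K_4$, there are $15$ paths of positive length from a given vertex, and five of them end at a given second vertex.
So in $G_r$ there are $15\cdot5^{j-1}$ paths from $s_0$ whose last edge lies in the $j$th copy.
The pencil has size
\[1+15\sum_{j=1}^r5^{j-1}\leq4\cdot5^r,\]
which is the second part of Theorem~\ref{thm: ub}.
For $K_n$, the same construction has size at most $3(n-1)!$.

\section{Summary}

The table lists the bounds on $\lmi$ discussed above.

\bigskip
\begin{center}
\begin{tabular}{lccc}
&\emph{Degree}&\emph{Lower bound}&\emph{Upper bound}\\[0.15cm]
Non-explicit \cite{RRSW}&$d$&$(n/d)^{\Omega(d)}$&\\[0.15cm]
$h_{p,m}$&$p^2$&$\binom m{p-1}$&$\binom m{p-1}+p\binom m{p-2}$\\[0.15cm]
$\mu_{G_r}$&$3r+1$&$2^{\Omega(r)}$&$4\cdot5^r$\\[0.15cm]
$\mu_{K_n}$&$n$&$2^{\Omega(n)}$&$3(n-1)!$
\end{tabular}
\end{center}
\bigskip

Our lower bounds concern exact representations, while the bound of \cite{RRSW} also tolerates an exponentially small error.
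Neither of our arguments applies to the elementary symmetric polynomials, for which the question is raised in \cite{RRSW}.
The table itself leaves two gaps.
{\it
\begin{enumerate}
\item For fixed $d$, is there an explicit polynomial $h$ of degree $d$ in $n$ variables with $\lmi(h)=n^{\Theta(d)}$?
\item Is $\lmi(\mu_{K_n})$ at most $2^{O(n)}$?
\end{enumerate}
}

\end{document}
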